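\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PU}{{\rm PU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Lattices and higher hypergeometric monodromy]
{Complex hyperbolic lattices\\and higher hypergeometric monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that exactly 24 of the 25 known commensurability classes of
non-arithmetic lattices in $\PU(n,1)$, $n\ge2$, contain the monodromy group
of a higher hypergeometric equation with real parameters. The exception is
the class recently found by Yu. We also show that all the Deligne-Mostow,
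Couwenberg-Heckman-Looijenga and Deraux-Parker-Paupert lattices are
commensurable to such groups.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Triangle groups arise as monodromy groups of Gauss's hypergeometric equation,
by work of Schwarz \cite{Sch}, and Takeuchi \cite{Ta} proved that only
finitely many hyperbolic triangle groups are arithmetic. There are two ways
to look for a similar picture in higher dimensions.

The first is to increase the number of variables. This leads to the lattices
in $\PU(n,1)$ of Deligne and Mostow \cite{DM,Mo86,Mo88}, and more generally to
the lattices ${\mathcal C}(W,p)$ that Couwenberg, Heckman and Looijenga
\cite{CHL} attach to finite complex reflection groups $W$. Deraux, Parker and
Paupert \cite{DPP} found further lattices using fundamental domains, bringing
the number of non-arithmetic commensurability classes in $\PU(2,1)$ to 22. Two
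classes are known in $\PU(3,1)$. One is due to Deligne and Mostow, and the other
contains ${\mathcal C}(G_{29},3)$; see Deraux \cite{De}. Recently Yu \cite{Yu}
showed that the stabiliser $\Lambda$ of a mirror in ${\mathcal C}(G_{29},3)$
gives a twenty-third class in $\PU(2,1)$. No other non-arithmetic classes are
known for $n\ge2$.

The second is to keep one variable and increase the order of the equation, as
in Levelt \cite{Le} and Beukers and Heckman \cite{BH}. Parker \cite{Pa}
proved that the lattices of \cite{DPP} are commensurable to monodromy groups of
third order equations, except possibly for ${\mathcal T}(p,{\bf E}_2)$ with
$p=3,6,12$. This covered every non-arithmetic class in $\PU(2,1)$ known at the
time. Our first result removes the exceptions and the restriction on dimension.

\begin{theorem}\label{thm-yes}
Let $n\ge2$. Every lattice in $\PU(n,1)$ constructed by Deligne and Mostow,
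by Couwenberg, Heckman and Looijenga, or by Deraux, Parker and Paupert is
commensurable to the monodromy group of a hypergeometric equation of order
$n+1$ with rational parameters.
\end{theorem}

One might now expect the same for every known non-arithmetic lattice.
Our second result shows that this is false.

\begin{theorem}\label{thm-no}
Yu's lattice $\Lambda$ is not commensurable to the monodromy group of any
hypergeometric equation with real parameters.
\end{theorem}

\begin{corollary}
Of the 25 known commensurability classes of non-arithmetic lattices in
$\PU(n,1)$, $n\ge2$, exactly 24 contain the monodromy group of a hypergeometric
equation with real parameters. In these 24 cases the parameters can be taken
to be rational.
\end{corollary}

The parameters are real in the setting of Schwarz and in all the examples of
\cite{Pa}. We have not been able to decide whether $\Lambda$ is commensurable
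to a monodromy group with non-real parameters. Such a group would have a
loxodromic local monodromy.

Section~\ref{sec-hyp} collects what we need about hypergeometric groups and
commensurability. Theorem~\ref{thm-yes} is proved family by family in
Section~\ref{sec-yes}, where we also give the parameters for the two
non-arithmetic lattices in $\PU(3,1)$. Theorem~\ref{thm-no} is proved in
Section~\ref{sec-no}. There we show that $\Lambda$ is its own commensurator,
reduce to a single set of parameters, and show that the corresponding group has
infinite covolume.

\section{Hypergeometric groups}\label{sec-hyp}

\subsection{Levelt's criterion}

A {\bf reflection} is a matrix $R$ for which $R-I$ has rank one, and its
{\bf multiplier} is $\det R$. A reflection in ${\rm U}(n,1)$ has the form
$Rx=x+c\ip{x}{v}v$, and we call $v$ its {\bf polar vector}. It is a reflection
in a mirror, a reflection in a point or a vertical translation according as $v$
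is positive, negative or null. For non-null vectors we put
$$
h(v,v')=\frac{|\ip{v}{v'}|^2}{\ip{v}{v}\ip{v'}{v'}}.
$$

Write $\vartheta=z\,d/dz$. The hypergeometric equation of order $n+1$ with
parameters $\alpha_j,\beta_j$ is
$$
\prod_{j=0}^n(\vartheta+\beta_j-1)\,f=z\prod_{j=0}^n(\vartheta+\alpha_j)\,f.
$$
Its monodromy group is generated by matrices $A$, $B$ with eigenvalues
$e^{2\pi i\alpha_j}$, $e^{2\pi i\beta_j}$ such that $BA^{-1}$ is a reflection.
Such a pair is irreducible exactly when $A$ and $B$ have no common eigenvalue.
In that case Levelt's theorem says that it is conjugate to the pair of companion
matrices of the characteristic polynomials $\chi_A$, $\chi_B$. See
\cite[Propositions 3.2, 3.3 and Theorem 3.5]{BH}. We always consider the image
of the monodromy group in ${\rm PGL}(n+1,\C)$, up to conjugacy, and call it a
{\bf hypergeometric group}. Lattices act irreducibly, so we obtain:

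\begin{lemma}\label{lem-levelt}
A lattice in $\PU(n,1)$ is hypergeometric if and only if it is generated by
matrices $A$, $B$ such that $BA^{-1}$ is a reflection. If their eigenvalues are
roots of unity then the parameters are rational. If the parameters are real
then neither generator is loxodromic.
\end{lemma}

\subsection{The Hermitian form when $n=2$}

Let $A\in{\rm U}(2,1)$ have distinct eigenvalues $a_j$ of modulus one, with
eigenvectors $v_j$. Let $B=RA$, where $Rx=x+c\ip{x}{v}v$, and let $\varrho_j$
be the diagonal entries of $R-I$ in the basis $v_j$. Since $R-I$ has rank one,
$\chi_B(t)=\chi_A(t)\bigl(1-\sum a_j\varrho_j/(t-a_j)\bigr)$. Hence
\begin{equation}\label{eq-rho}
\varrho_j=c\,\frac{|\ip{v}{v_j}|^2}{\ip{v_j}{v_j}}
=-\frac{\chi_B(a_j)}{a_j\chi_A'(a_j)}.
\end{equation}
If $R$ has multiplier $z\ne1$ then $\varrho_j=(z-1)h(v,v_j)$. Comparing
arguments in \eqref{eq-rho} gives the following form of
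\cite[Theorem 4.5]{BH}.

\begin{lemma}\label{lem-sign}
Suppose that the eigenvalues of $B$ have modulus one and differ from those of
$A$. Then $\ip{v_j}{v_j}$ and $\ip{v_k}{v_k}$ have the same sign if and only if
the arc from $a_j$ to $a_k$ which avoids the third eigenvalue of $A$ contains an
odd number of eigenvalues of $B$, counted with multiplicity.
\end{lemma}

\subsection{Arithmetic lattices}

The following is standard. Yu and Zheng \cite{YZ} use it to classify the
arithmetic Deligne-Mostow lattices.

\begin{lemma}\label{lem-arith}
Let $K\subset\C$ be a CM field. Let $H_1$, $H_2$ be Hermitian forms on
$K^{n+1}$ of signature $(n,1)$ that are positive definite at all other places.
If $n$ is even, or if $\delta=\det H_1/\det H_2$ is a norm from $K$, then
$\PU(H_1,{\mathcal O}_K)$ and $\PU(H_2,{\mathcal O}_K)$ are commensurable.
\end{lemma}

\begin{proof}
The number $\delta$ is totally positive. When $n$ is even, replacing $H_2$ by
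$\delta H_2$ reduces us to the second case. There the forms have the same
signatures and determinant class, so they are isometric over $K$ by Landherr's
theorem \cite{La}.
\end{proof}

\section{Lattices from braid groups as monodromy groups}\label{sec-yes}

Write $g\cdot x=gxg^{-1}$ and $\omega=e^{2\pi i/3}$. We say that $x$ and $y$
{\bf braid} if $xyx=yxy$, equivalently $xy\cdot x=y$. The lattice
${\mathcal C}(W,p)$ is the image of the braid group of $W$ under a
representation taking the standard generators to reflections of angle $2\pi/p$.
For presentations of these braid groups see \cite{BMR,BM,Be15}.

\subsection{Diagrams with a tail}

The first lemma is the usual argument showing that Artin's braid group has two
generators.

\begin{lemma}\label{lem-tail}
Suppose that $r_i$ and $r_j$, for $1\le i<j\le k$, braid when $j=i+1$ and
commute otherwise. Suppose that $X$ commutes with $r_1,\ldots,r_{k-1}$, and put
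$A=r_1\cdots r_kX$. Then $\langle r_1,A\rangle=\langle r_1,\ldots,r_k,X\rangle$.
\end{lemma}

\begin{proof}
We have $A\cdot r_i=r_{i+1}$ for $i<k$.
\end{proof}

The braid group of $G(d,d,m)$ is generated by $t_1,t_0,s_3,\ldots,s_m$. Define
$t_i$ for all $i\in\Z$ by $t_{i+1}t_i=t_1t_0$. Then $t_{i+d}=t_i$, each $t_i$
braids with $s_3$ and commutes with the other $s_j$, and the $s_j$ satisfy
Artin's relations \cite{CP}. The case $(d,m)=(4,3)$ of the next lemma is
essentially Parker's argument for the $(3,3,4;n)$ triangle groups in \cite{Pa}.

\begin{lemma}\label{lem-ddm}
If $d$ and $m$ are coprime then the braid group of $G(d,d,m)$ is generated by
$t_1$ and $C=t_1t_0s_3\cdots s_m$.
\end{lemma}

\begin{proof}
Put $y_2(i)=t_i$ and $y_j(i)=s_j^{-1}\cdots s_3^{-1}\cdot t_i$. First,
$$
C\cdot t_i=t_{i+1}t_is_3\cdot t_i=t_{i+1}\cdot s_3=y_3(i+1).
$$
The element $S=s_3\cdots s_m$ conjugates $s_j$ to $s_{j+1}$ for $j<m$, and
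$t_1t_0$ commutes with $s_4,\ldots,s_m$. It follows that
$C\cdot y_j(i)=y_{j+1}(i+1)$ for all $j<m$. Finally
$C\cdot y_m(i)=t_1t_0\cdot t_i=t_{i+2}$. Therefore $C^{m-1}\cdot t_i=t_{i+m}$,
and $\langle t_1,C\rangle$ contains every $t_i$. It then contains
$s_3=t_1^{-1}C\cdot t_0$ and $S$, and so every $s_j$.
\end{proof}

\begin{proposition}\label{prop-tail}
Let $W$ be one of $A_{n+1}$, $B_{n+1}$, $H_3$, $H_4$, $E_6$, $E_7$, $E_8$,
$G_{29}$, $G_{33}$, $G_{34}$, of rank $n+1$. Suppose that a lattice in
$\PU(n,1)$ is the image of the braid group of $W$, and that the standard
generators map to reflections whose multipliers are roots of unity. Then the
lattice is hypergeometric with rational parameters.
\end{proposition}

\begin{proof}
For types $A$, $B$ and $H$, apply Lemma~\ref{lem-tail} with $X$ the last
generator. Each of the other diagrams is that of $G(d,d,m)$ with a tail
$r_1,\ldots,r_k=t_1$ attached:
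$$
\begin{array}{|c|cccccc|}
\hline
W & E_6 & E_7 & E_8 & G_{29} & G_{33} & G_{34} \\
\hline
(d,m) & (2,5) & (2,5) & (2,5) & (4,3) & (3,4) & (3,4) \\
k & 2 & 3 & 4 & 2 & 2 & 3 \\
\hline
\end{array}
$$
Apply Lemma~\ref{lem-tail} with $X=t_0s_3\cdots s_m$, and then
Lemma~\ref{lem-ddm}. In all cases the group is generated by the product $A$
of the standard generators and $B=r_1^{-1}A$.

A power of $A$ is central, and a power of $B$ is central in the subgroup
generated by the other $n$ standard generators \cite{BMR}. The polar vectors
form a basis, by irreducibility. The power of $B$ acts as a scalar on the span
of the last $n$ of them, because their diagram is connected, and it acts
trivially on the quotient. Since $\det A$ and $\det B$ are roots of unity, so
are all the eigenvalues.
\end{proof}

We make the two non-arithmetic cases in $\PU(3,1)$ explicit. For type
$B_{n+1}$, with multiplier $z$ for $r_1,\ldots,r_n$ and $y$ for $X$, we have
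$$
\chi_A=t^{n+1}-(-z)^ny,\qquad \chi_B=(t-1)\bigl(t^n-(-z)^{n-1}y\bigr).
$$
The Deligne-Mostow lattice with weights $(3,3,3,3,5,7)/12$ has $z=i$ and
$y=\omega$. For ${\mathcal C}(G_{29},3)$ take $A=R_1R_2R_4R_3$ and
$B=R_2R_4R_3$, with the matrices of \cite[\S5.2]{De}. Then $\bar\omega A$ and
$\bar\omega B$ have characteristic polynomials $t^4-it^3-t^2+it+1$ and
$(t-\bar\omega)(t-i)(t^2-i)$. The parameters are therefore:
$$
\begin{array}{|l|llll|llll|}
\hline
 & \alpha_0 & \alpha_1 & \alpha_2 & \alpha_3 & \beta_0 & \beta_1 & \beta_2 & \beta_3\\
\hline
(3,3,3,3,5,7)/12 & 7/48 & 19/48 & 31/48 & 43/48 & 0 & 5/18 & 11/18 & 17/18 \\
{\mathcal C}(G_{29},3) & 3/20 & 7/20 & 11/20 & 19/20 & 1/8 & 1/4 & 5/8 & 2/3 \\
\hline
\end{array}
$$

\subsection{Deligne-Mostow lattices}

\begin{proposition}\label{prop-DM}
Theorem~\ref{thm-yes} holds for the Deligne-Mostow lattices with $n\ge3$.
\end{proposition}

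\begin{proof}
Let the weights be $\mu_1,\ldots,\mu_{n+3}$. If $n+1$ of them are equal, we
allow the corresponding points to be permuted. This gives a commensurable
lattice which is an image of the braid group of type $B_{n+1}$, and
Proposition~\ref{prop-tail} applies. This deals with all the entries of the
list \cite{Mo88} whose denominator does not divide $6$. With exponents denoting
repetition, these are
\begin{gather*}
(1^8)/4,\quad (1^6,2)/4,\quad (1^5,3)/4,\quad (1^4,2,2)/4,\quad (1,3^5)/8,\\
(2,3^6)/10,\quad (3^5,5)/10,\quad (2,3^4,6)/10,\quad (3^4,5,7)/12,\quad
(1,3,5^4)/12.
\end{gather*}

The other lattices are arithmetic and defined over $\Z[\omega]$. Up to a scalar,
the Hermitian form is tridiagonal, with diagonal entries
$\cot\pi\mu_j+\cot\pi\mu_{j+1}$ and off-diagonal entries
$\cot\pi\mu_{j+1}\pm i$. Its determinant is
$-\sin\pi\mu_{n+3}/\prod_{j\le n+2}\sin\pi\mu_j$. For odd $n$ this is $-2^N$
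modulo norms, where $N$ is the number of weights equal to $1/2$. By
Lemma~\ref{lem-arith}, the commensurability class depends only on $n$ and, if
$n$ is odd, on the parity of $N$. The weights $(1^{n+1},a,b)/6$ with
$a+b=11-n$ and $1\le a,b\le5$ represent every class that occurs, except that of
$(1^5,2,2,3)/6$.

For this last class, put the point of weight $3/6$ at infinity and the others
on a line, in the order $(2,1,1,1,1,1,2)/6$. Let $\tau_0$, $\tau_5$ be the full
twists of the two end pairs and $\sigma_1,\ldots,\sigma_4$ the half twists of
the middle pairs. These reflections generate a lattice in the class, and
$\tau_0,\tau_5$ are commuting involutions. The half twist $J$ of all seven
points conjugates $\tau_0$ to $\tau_5$ and $\sigma_i$ to $\sigma_{5-i}$. We
scale it so that $J^2=I$.

Put $A=\sigma_1\tau_0J$ and $B=\sigma_2A$. Then $A\cdot\sigma_2=\sigma_3$ and
$\sigma_2A\cdot\sigma_3=\sigma_1$. So $\langle A,B\rangle$ contains $\tau_0J$,
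which conjugates $\sigma_1$ successively to $\sigma_4$, $\tau_0\cdot\sigma_1$
and $\tau_5\cdot\sigma_4$. These six reflections generate a subgroup normalised
by $\tau_0$ and $\tau_5$, hence of finite index. Finally, $A^2$ is the product
of the commuting elements $\sigma_1\tau_0$ and $\sigma_4\tau_5$, which have
finite order, and $B^2=\sigma_2\sigma_1\tau_0\sigma_3\sigma_4\tau_5$ has
characteristic polynomial $(t+\omega)(t^5+1)$.
\end{proof}

\subsection{The groups $G_{28}$ and $G_{31}$}

\begin{proposition}\label{prop-28}
Theorem~\ref{thm-yes} holds for the lattices ${\mathcal C}(G_{28},p,q)$.
\end{proposition}

\begin{proof}
The diagram is $F_4$, with $r_1,r_2$ of order $p$ and $r_3,r_4$ of order $q$.
By \cite[\S5.1]{De}, the lattices are arithmetic and defined over
$\Z[e^{2\pi i/p},e^{2\pi i/q}]$, and either $p=2$, or $p=q$, or $(p,q)$ is one
of $(3,4)$, $(3,6)$, $(3,12)$.

If $p=2$, the conjugates of $r_3$ and $r_4$ under the finite group
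$\langle r_1,r_2\rangle$ are $r_3$, $r_2\cdot r_3$, $r_1r_2\cdot r_3$ and $r_4$.
They generate a subgroup of finite index. This lies in the group generated by
$r_1r_2\cdot r_3$, $r_4$, $r_3$, $r_2$, which satisfy the relations of type
$B_4$. So Proposition~\ref{prop-tail} applies.

If $p=q$, the Gram matrix is symmetric under reversal, so there is an
involution $J$ with $J\cdot r_i=r_{5-i}$. Put $A=r_1J$ and $B=r_2A$. Then
$A\cdot r_2=r_3$ and $r_2A\cdot r_3=r_1$, so $\langle A,B\rangle$ contains $J$
and every $r_i$. Also $A^2=r_1r_4$ has finite order, and $B^2=r_2r_1r_3r_4$ has
a central power.

In general, the determinant of the form in \cite[\S5.1]{De} is
$2\cos(2\pi/p+2\pi/q)-1$ modulo norms. For $(3,4)$ and $(3,12)$ this is
$-1-\sqrt3$, as it is for $(2,12)$. For $(3,6)$ it is $-3$, which is the class of
the weights $(1^4,4,4)/6$. Now use Lemma~\ref{lem-arith}.
\end{proof}

\begin{proposition}\label{prop-31}
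The lattices ${\mathcal C}(G_{31},p)$ are hypergeometric with rational
parameters.
\end{proposition}

\begin{proof}
The basic invariants of $G_{31}$ are $f_8,f_{12},f_{20},f_{24}$, and the
discriminant $\Delta$ has weighted degree $120$. Since $20$ and $24$ are regular
numbers, both $f_{20}^6$ and $f_{24}^5$ occur in $\Delta$. So we may assume that
$\Delta$ is monic in $f_{24}$ and restricts to $f_{24}^5-f_{20}^6$ on the plane
$\Pi=\{f_8=f_{12}=0\}$. On the line $f_{20}=1$ in $\Pi$ it has five simple
roots. By the Zariski-van Kampen theorem, used as in Bessis \cite{Be01}, the
fundamental group of this punctured line maps onto the braid group. Hence so does
$$
\pi_1(\Pi-\{\Delta=0\})=\langle x,y\mid x^5=y^6\rangle.
$$
Here $xy^{-1}$ is a meridian, so it maps to a reflection. The element $x^5$ is
the class of a $\C^*$-orbit, so it maps to a scalar. Take $A$ and $B$ to be the
images of $y$ and $x$, multiplied by a common scalar so that $\det A=1$.
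\end{proof}

\subsection{Proof of Theorem~\ref{thm-yes}}

The lattices ${\mathcal T}(p,{\bf E}_2)$ with $p=3,6,12$ are arithmetic
\cite{DPP}. After rescaling the first basis vector by $\sqrt2$, their generators
have entries in $\Z[\omega,e^{2\pi i/p}]$. By Lemma~\ref{lem-arith} they are
commensurable to the arithmetic Deligne-Mostow lattices with weights
$(2,2,2,3,3)/6$, for $p=3,6$, and $(3,5,5,5,6)/12$, for $p=12$. These have three
equal weights, so Proposition~\ref{prop-tail} applies. The other lattices of
\cite{DPP}, and the Deligne-Mostow lattices in $\PU(2,1)$, are treated in
\cite{Pa}, with rational parameters. Proposition~\ref{prop-DM} gives the
remaining Deligne-Mostow lattices.

Each lattice of \cite{CHL} is commensurable to a lattice already considered,
unless $W$ is one of $G_{28},\ldots,G_{31},G_{33},\ldots,G_{37}$; see \cite{De}.
Since $G_{30}=H_4$ and $G_{35},G_{36},G_{37}$ are $E_6,E_7,E_8$, these cases
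follow from Propositions~\ref{prop-tail}, \ref{prop-28} and \ref{prop-31}. \qed

\section{Yu's lattice}\label{sec-no}

Put $\zeta=e^{i\pi/6}$, $K=\Q(\zeta)$ and $F=\Q(\sqrt3)$. Let $\sigma$ be the
automorphism $\zeta\mapsto\zeta^7$, which fixes $\omega$ and negates $\sqrt3$.
The prime $\sqrt3$ of $F$ is inert in $K$, so norms have even valuation there.

\subsection{The quotient orbifold}

We recall Yu's description \cite[\S\S3--5]{Yu}. The lattice $\Lambda$ is
non-arithmetic, with adjoint trace field $F$. Its elements are represented by
unitary matrices over $K$ whose eigenvalues are algebraic integers and whose
determinants are roots of unity. The quotient is obtained from
${\bf P}^2_\C$ as follows. Consider the group of signed permutations of the
coordinates $[u:v:w]$. Blow up the orbit of $[1:i:0]$, delete the orbits of
$[1:0:0]$ and $[1:1:0]$, which give the two cusps, and divide by the group.

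There are four classes of mirrors. They lie over the lines $u=0$, $u=v$ and
$u+v+iw=0$, and over the exceptional curves. The reflections have orders
$6$, $3$, $2$ and $3$ respectively, and we speak of $6$-mirrors, $3$-mirrors,
$2$-mirrors and $e$-mirrors. Both cusps lie on $6$-mirrors, and neither lies on
an $e$-mirror.

The table lists the points whose stabiliser is not simply the cyclic group of
a mirror. The last three lie on the exceptional curve. An element of the
stabiliser has eigenvalues $\zeta^k,\zeta^l$ on the tangent space, where in the
last three rows $\zeta^k$ acts normally to the $e$-mirror.
$$
\begin{array}{|l|l|l|l|}
\hline
\hbox{Point} & \hbox{Mirrors} & \hbox{Stabiliser} & (k,l) \\
\hline
{[1:1:1]} & 3,3,3,3 & G_4 & \hbox{both even, or }(3,9) \\
{[1:1:1\pm i]} & 3,3,2,2,2 & G(3,1,2) & \hbox{both even} \\
{[1:1:2i]} & 3,2 & \hbox{order }6 & \hbox{both even} \\
{[1:\omega:\omega^2]} & \hbox{none} & \hbox{order }3 & \hbox{both even} \\
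\eta & e,2 & \hbox{order }6 & \hbox{both even} \\
\gamma & e,6 & \hbox{order }36 & k\equiv2l \pmod 4 \\
\theta & e & \hbox{order }12 & l\equiv3k \pmod{12} \\
\hline
\end{array}
$$
The last two rows come from Yu's local actions $(\lambda^{-2},\lambda^3)$ and
$(\lambda,\lambda)$, with $\lambda^4=1$, by taking cube roots of the branched
coordinates. We shall use three consequences.

\begin{enumerate}
\item[(P1)] An $e$-mirror meets $2$-mirrors and $6$-mirrors orthogonally at
points of types $\eta$ and $\gamma$, and has $h>1$ with every other mirror. Its
stabiliser acts on it as a triangle group, with vertices $\eta,\gamma,\theta$
of orders $2,12,4$.
\item[(P2)] Reflections in points have order $2$ (at $G_4$-points and
$\theta$-points) or order $3$ (at $G(3,1,2)$-points and $\gamma$-points).
\item[(P3)] The eigenvalues of a non-loxodromic element are proportional to
three powers of $\zeta$. If the exponents do not all have the same parity, then
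the two of equal parity differ by $2$ modulo $4$.
\end{enumerate}
For parabolic elements, (P3) holds because their rotational parts have order
dividing $6$, as the next proof shows.

\subsection{The commensurator}

Cusps are used to bound the index of a lattice in a larger one in
\cite[\S7.2]{DPP} and \cite{Yu}. We combine this idea with integrality of traces.

\begin{proposition}\label{prop-max}
The lattice $\Lambda$ is its own commensurator in $\PU(2,1)$. Modulo norms
from $K$, polar vectors in $K^3$ have $\ip{v}{v}=1$ for $6$-mirrors and
$\ip{v}{v}=\sqrt3$ for $e$-mirrors. The $\sigma$-conjugate form has signature
$(2,1)$, and the polar vectors of $e$-mirrors are negative for it.
\end{proposition}

\begin{proof}
The commensurator $\Lambda'$ is a lattice, by Margulis \cite{Ma}. Each of its
elements has a power in $\Lambda$. So any representative whose determinant is a
root of unity has an algebraic integer as its trace.

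By \cite[\S3]{Yu}, $\Lambda$ contains reflections $T,P,Q$ with multipliers
$-1,\omega,\omega$. Their unit polar vectors have Gram determinant
$-(2+\sqrt3)/6$ and satisfy
$$
h(v_T,v_Q)=1,\qquad h(v_T,v_P)=1/2,\qquad h(v_P,v_Q)=1/3,
$$
and $v_P,v_Q\in K^3$. Take Heisenberg coordinates in which the cusp fixed by
$T$ and $Q$ is at infinity and the mirror of $P$ is bounded by the unit circle.
Then $T$ and $Q$ act on the horizontal plane $\C$ as rotations about points with
$$
|\xi_T|^2=1/2,\qquad \xi_Q=1/\sqrt3,\qquad |\xi_T-\xi_Q|^2=(2+\sqrt3)/6.
$$
They generate a $(2,3,6)$ triangle group $\Delta$ whose third vertex is $-1$.
Its shortest translations have squared length $4+2\sqrt3$.

Let $U\in\Lambda'$ be a Heisenberg translation with horizontal part $\xi$. Then
$$
\tr(UP)=3+(\omega-1)\ip{Uv_P}{v_P},\qquad 2\Re\ip{Uv_P}{v_P}=2-|\xi|^2,
$$
so $\sqrt3|\xi|^2$ is an algebraic integer. The horizontal translations of
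$\Lambda'$ form a $\Z[\omega]$-module containing those of $\Delta$ with some
index $N$, and $N$ is a norm from $\Z[\omega]$. As $\sqrt3(4+2\sqrt3)/N$ is
integral, $N=1$. Thus the cusp stabiliser in $\Lambda'$ acts on $\C$ as $\Delta$.

In particular, $\Lambda$ contains a reflection $S$ with multiplier $\zeta^2$
centred at $-1$. We may choose the unit vectors $v_S,v_P,v_Q\in K^3$ so that
$$
\ip{v_S}{v_P}=\ip{v_S}{v_Q}=1,\qquad \ip{v_P}{v_Q}=-1/\sqrt3.
$$
So there is an isometry $\iota$ fixing $v_S$ and exchanging $v_P$ and $v_Q$. Our
cusp is the null vector $p=(v_S-v_Q)/(1+1/\sqrt3)$. Put $p'=\iota p$.
Exchanging $P$ and $Q$ above shows that the stabiliser of $p'$ in $\Lambda'$ has
the same horizontal action as $\langle S,P\rangle$.

Put $\varepsilon=1+2/\sqrt3$. The Gram matrix gives
$\ip{SQv_P}{v_P}=i\varepsilon$. Now $SQ$ acts on $\C$ as the half turn about
$\xi_T$ or $\bar\xi_T$. So does a conjugate $T'$ of $T$, and
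$\ip{T'v_P}{v_P}=0$. Hence $\Lambda$ contains the vertical translations
$$
Z=SQT'=I+i\varepsilon\ip{\,\cdot\,}{p}p,\qquad
Z'=(SP)^2=\iota Z^2\iota^{-1}=I+2i\varepsilon\ip{\,\cdot\,}{p'}p'.
$$
Since $\ip{p}{p'}=-1/(1+1/\sqrt3)$, we find $\tr(ZZ')=3-(2+\sqrt3)$. Replacing
$Z$ or $Z'$ by an $m$th root gives the trace $3-(2+\sqrt3)/m$, which is not
integral for $m>1$.

Therefore $p$ and $p'$ have the same stabilisers in $\Lambda'$ as in $\Lambda$.
These two stabilisers are not conjugate in $\PU(2,1)$, because their vertical
periods differ by a factor of $2$ relative to their horizontal lattices. So $p$
and $p'$ represent the two cusps of $\Lambda$, and they remain distinct for
$\Lambda'$. Computing the degree of the covering at a cusp gives
$[\Lambda':\Lambda]=1$.

Finally, $ZZ'$ fixes $v_S$ and has eigenvalues $\lambda=\zeta^{\pm5}$ on
$v_S^\perp$, so it fixes a $\gamma$-point. Its eigenvectors
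$p'+(\lambda-1)p/(2i\varepsilon\ip{p}{p'})$ have squared length
$\Im\lambda/\varepsilon=\pm\sqrt3/(1+\sqrt3)^2$. The positive one is polar to an
$e$-mirror. The remaining statements follow.
\end{proof}

\subsection{Distance from an $e$-mirror}

Let $g\in\Lambda$ be a reflection with multiplier $\omega$ and polar vector
$v_g$. Let $R\in\Lambda$ be a reflection with multiplier $z$ and polar vector
$v$, and put $\varrho=\ip{(R-I)v_g}{v_g}/\ip{v_g}{v_g}$. Then $gR$ has
eigenvalue $1$, and its other two eigenvalues have product $\omega z$ and sum
$\omega+z+(\omega-1)\varrho$. Divide this sum by $(\omega z)^{1/2}$, replacing
$R$ by $R^{-1}$ if necessary. We get
\begin{equation}\label{eq-test}
t=1-\sqrt3\,|\varrho|\quad\hbox{if } z=1,\qquad\quad
t=\sqrt3\,\bigl(1-h(v,v_g)\bigr)\quad\hbox{if } z=\zeta^{\pm2}.
\end{equation}
In both cases $t\in F$. By (P3), either $|t|\ge2$ or
$t\in\{0,\pm1,\pm\sqrt3\}$.

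\begin{lemma}\label{lem-far}
Let $v_e$ be polar to an $e$-mirror $M$, and define $\varrho$ as above with
$v_g=v_e$. Suppose that $v$ is neither orthogonal nor proportional to $v_e$.
Then either $|\varrho|\ge\sqrt3$, or $|\varrho|$ is one of $1/\sqrt3$,
$2/\sqrt3$, $1+1/\sqrt3$. If $v$ is a $G_4$-point then $|h(v,v_e)|>2$.
\end{lemma}

\begin{proof}
For vertical translations the claim follows from \eqref{eq-test}. Otherwise
$|\varrho|=|z-1|\,|w|$, where $w=h(v,v_e)$. If $v$ is positive then $w>1$ by
(P1). This suffices for orders $2$ and $3$, and \eqref{eq-test} deals with order
$6$. If $v$ is negative then $|z-1|\ge\sqrt3$ by (P2), so it is enough to prove
$|w|>1$.

Let $u$ be the unit vector along the projection of $v_e$ to $v^\perp$. A mirror
through $v$ with polar vector $v'$ has $h(v',v_e)=(1+|w|)h(v',u)$, and this
exceeds $1$ for a $3$-mirror. At a $G(3,1,2)$-point the two $3$-mirrors are
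orthogonal. One of them has $h(v',u)\le1/2$, and so $|w|>1$. At a $G_4$-point
the four $3$-mirrors form a regular tetrahedron in ${\bf P}(v^\perp)$. One of
them has $h(v',u)\le1/3$, and so $|w|>2$.

A point of type $\gamma$ or $\theta$ lies on another $e$-mirror $M'$, with polar
vector $v_e'$, and $|w|\ge h(v_e,v_e')-1$. Let $x\in M$ be the point nearest to
$M'$. Give $M$ curvature $-1$. In the triangle of (P1), the vertex farthest from
$\eta$ is $\gamma$, at a distance $r_0$ with $\cosh r_0=1+\sqrt3$. So there is a
point of type $\eta$ or $\gamma$ in $M$ at a distance $0<r\le r_0$ from $x$. The
mirror orthogonal to $M$ at that point has $h$-invariant
$$
\bigl(h(v_e,v_e')-1\bigr)\sinh^2(r/2)>0
$$
with $M'$. By (P1) this exceeds $1$. Since $\sinh^2(r_0/2)=\sqrt3/2$, we get
$|w|>2/\sqrt3$.
\end{proof}

\subsection{The possible parameters}

\begin{proposition}\label{prop-params}
Suppose that a subgroup of finite index in $\Lambda$ is generated by
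non-loxodromic elements $A$ and $B=RA$, where $R$ is a reflection. After
possibly exchanging $A$ and $B$, inverting both and rescaling, $A$ has
eigenvalues $1,\zeta,\zeta^3$, the first belonging to a negative vector, and
$\chi_B=t^3-\zeta^8$.
\end{proposition}

\begin{proof}
We take $A,B,R$ to be matrices over $K$. The multiplier $z$ of $R$ is a sixth
root of unity.

\smallskip\noindent{\it Step 1: the eigenvalues of $A$.}
Suppose that $A$ and $B$ each have a scalar multiple with characteristic
polynomial over $\Q(\omega)$. We claim that a common scalar works. If both traces
vanish, scale so that $\det A=1$. Otherwise we may assume $\tr A=1$, and then
$\chi_A$ and $\det B$ are defined over $\Q(\omega)$. If $\tr B=0$ then
$\chi_B=t^3-\det B$. If not, $B/\tr B$ has characteristic polynomial over
$\Q(\omega)$. Then $\tr B\in K$ has its cube in $\Q(\omega)$, so it lies in
$\Q(\omega)$. This proves the claim. By Levelt's theorem the adjoint trace field
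is then $\Q$, a contradiction.

So we may assume that $A$ has no such multiple. By the table, $A$ fixes a point
$v_0$ of type $\gamma$ or $\theta$. Let its eigenvalues be $1,\zeta^k,\zeta^l$ on
$v_0,v_1,v_2$, where $v_1$ is polar to the $e$-mirror. Up to inversion,
$(k,l)$ is one of
$$
\gamma:\ (2,1),\,(2,3),\,(2,5),\,(2,7),\,(2,9),\,(2,11),\,(6,1),\,(6,5);
\qquad \theta:\ (1,3),\,(5,3).
$$

\smallskip\noindent{\it Step 2: conditions on $B$.}
We have $\det B=z\zeta^{k+l}$. By (P3), either the eigenvalues of $B$ are
$\zeta^{m_1},\zeta^{m_2},\zeta^{m_3}$ with integers $m_i\not\equiv0,k,l$ and
$\sum m_i\equiv k+l \pmod 2$, or $\chi_B=t^3-\zeta^j$ with $3\nmid j$ and
$j\equiv k+l \pmod 2$. Write $s_j=|1-\zeta^j|$. Thus $s_1\approx0.52$ and
$s_5\approx1.93$ are units, and $s_2,s_3,s_4,s_6$ are $1,\sqrt2,\sqrt3,2$.
We have the following conditions.
\begin{enumerate}
\item[(a)] Of the three arcs cut out by the eigenvalues of $A$, only the one
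from $\zeta^k$ to $\zeta^l$ contains an odd number of eigenvalues of $B$.
\item[(b)] After applying $\sigma$, only the arc from $1$ to $\zeta^{7l}$
contains an odd number.
\item[(c)] $|\varrho_1|=|\chi_B(\zeta^k)|/(s_ks_{k-l})\ge\sqrt3$.
\item[(d)] If $k=2$ and the $m_i$ are integers, then the number of $m_i$
congruent to $k$ or $l$ modulo $4$ is odd.
\item[(e)] If $k=2$, $l\in\{9,11\}$ and the $m_i$ are integers, then some
$m_i\equiv l\pmod3$.
\end{enumerate}
Conditions (a) and (b) follow from Lemma~\ref{lem-sign} and
Proposition~\ref{prop-max}. Condition (c) is Lemma~\ref{lem-far}; the three
exceptional values cannot occur because $s_ks_{k-l}$ is prime to $3$. For (d),
the ratio $\varrho_1/\varrho_2$ has odd valuation at $\sqrt3$, by \eqref{eq-rho}
and Proposition~\ref{prop-max}. For (e), let $S$ be the reflection with polar
vector $v_2$ and multiplier $\zeta^2$. Then $\tr(SR)=\tr R+\omega(1+\varrho_2)$,
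so $\varrho_2$ is integral. Its denominator $s_ls_{l-k}$ in \eqref{eq-rho} is
divisible by $\sqrt2$, and hence so is some $s_{l-m_i}$.

\smallskip\noindent{\it Step 3: enumeration.}
Suppose first that $\chi_B=t^3-\zeta^j$. Then
$|\varrho_1|=s_{3k-j}/(s_ks_{k-l})$, so (c) leaves only $(2,1)$, $(2,3)$,
$(6,5)$ and $(1,3)$. In the first three cases, (a) and the parity of $j$ give
$3k-j\equiv\pm1$, contradicting (c). For $(1,3)$ they give $j=4$ or $j=8$, and
$j=4$ contradicts (c). The case $j=8$ is the conclusion of the proposition.

Now suppose that the $m_i$ are integers. Condition (a) excludes $(2,1)$, $(2,3)$
and $(6,5)$, and (b) excludes $(2,5)$ and $(2,7)$. For $(6,1)$, some $m_i$ lies
between $2$ and $5$, so $|\varrho_1|\le s_4s_5^2/(2s_5)<\sqrt3$. For $(5,3)$,
some $m_i$ is $4$, so $|\varrho_1|\le4s_1/s_5<\sqrt3$. Three types remain. When
$k=2$, condition (c) shows that no $m_i$ is $1$ or $3$.

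For $(2,9)$, condition (e) shows that $6$ occurs. So there is a second even
exponent, which is $4$ or $8$ by (P3). The odd exponent is then $7$ or $11$ by
(d). The first contradicts (b) and the second contradicts (a).

For $(2,11)$, condition (b) says that $7$ occurs an even number of times, and
that $4$ and $9$ together occur an even number of times. So by (d) the exponents
are not all odd. By (P3) and (d) there is one from each of $\{4,8\}$, $\{6,10\}$
and $\{5,9\}$. Now (b) and (e) leave $\{5,6,8\}$ and $\{5,8,10\}$.

For $(1,3)$, conditions (a) and (b) say that $2$ occurs once, that exactly one
exponent is $5$ or $10$, and that $8$ does not occur. Parity and (P3) leave four
sets. We list the six cases, with $w=h(v,v_1)$ computed from \eqref{eq-rho}.
$$
\begin{array}{|c|cc|cccc|}
\hline
(k,l) & (2,11) & (2,11) & (1,3) & (1,3) & (1,3) & (1,3) \\
m_i & 5,6,8 & 5,8,10 & 2,5,7 & 2,5,11 & 2,6,10 & 2,4,10 \\
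\hline
z & -1 & \zeta^{10} & \zeta^{10} & \zeta^2 & \zeta^2 & 1 \\
w & -\sqrt3 & -2\sqrt3 & -2\sqrt3 & \sqrt3 & 1+\sqrt3 & \\
\hline
\end{array}
$$

\smallskip\noindent{\it Step 4: none of these occurs.}
In the first case $R$ is a reflection of order $2$ in a point. By (P2) and
Lemma~\ref{lem-far} it is a $\theta$-point, so $v$ is orthogonal to the polar
vector of an $e$-mirror. Then $v$ is positive and $v_1$ is negative for the
$\sigma$-conjugate form. This gives $\sigma(w)<0$, which is false.

In the second and third cases $R$ is a reflection of order $6$ in a point,
contradicting (P2). In the fourth, \eqref{eq-test} gives the forbidden value
$t=\sqrt3-3$. In the fifth, $R$ is a reflection in a $6$-mirror. So $w$ should
have odd valuation at $\sqrt3$ by Proposition~\ref{prop-max}, and it does not.

In the last case $B^{-2}$ is a multiple of a reflection $g$ with multiplier
$\omega$, whose polar vector is the $\zeta^2$-eigenvector of $B$. Applying
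\eqref{eq-rho} to $A=R^{-1}B$ gives $|\varrho|=s_1^2/s_4=(2-\sqrt3)/\sqrt3$ for
this vector. Then \eqref{eq-test} gives the forbidden value $t=\sqrt3-1$.
\end{proof}

\subsection{The remaining group}

\begin{proposition}\label{prop-thin}
The group $H=\langle A,B\rangle$ with the parameters of
Proposition~\ref{prop-params} is not a lattice.
\end{proposition}

\begin{proof}
We may assume that $H$ is discrete. We construct a Dirichlet-type region of
infinite volume. The reflection $R$ has multiplier $\omega$, and $(RA)^3$ is
scalar. Take coordinates with $A={\rm diag}(1,\zeta,i)$ and
$\ip{x}{x}=-|x_0|^2+|x_1|^2+|x_2|^2$. By \eqref{eq-rho}, we may take the unit
polar vector of $R$ to be $(\sqrt{W_0},\sqrt{W_1},\sqrt{W_2})$, where
$$
W_0=(1+\sqrt3)/2,\qquad W_1=1+2/\sqrt3,\qquad W_2=(3-\sqrt3)/6.
$$
Put $y_j=\sqrt{W_j}\,x_j$, $L=y_1+y_2-y_0$ and $L'=y_0+y_2$.

Consider the connected graph with vertex set $H/\langle A\rangle$ in which
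$g\langle A\rangle$ is joined to $gR\langle A\rangle$ for all $g\in H$. The
neighbours of $\langle A\rangle$ are the cosets of $g_{2j}=A^jR$ and
$g_{2j+1}=A^jR^{-1}$, with indices modulo $24$. The relations $R^3=(RA)^3=1$ in
$H$ show that consecutive neighbours are adjacent. The function
$\varphi(x)=|x_0|^2+|x_2|^2$ is $A$-invariant. So each negative vector $x$
defines a height $\varphi(g^{-1}x)$ on the vertices. By discreteness, only
finitely many vertices lie below any given height.

Put $q_i(x)=\varphi(g_i^{-1}x)-\varphi(x)$. Then
$$
q_0=(3+\sqrt3)|L|^2+2\Re\bigl((\bar\omega-1)L\overline{L'}\bigr).
$$
The form $q_1$ is obtained by replacing $\bar\omega$ with $\omega$, and
$q_{i-2}(x)=q_i(Ax)$. We make two claims about negative vectors $x$.

\smallskip\noindent{\it Claim 1: if $q_i(x)\le0$ then $|y_1/y_0|>1/2$, and
$\arg(y_1/y_0)$ is within $37^\circ$ of $(15i-7.5)^\circ$.}
Complex conjugation exchanges $q_i$ and $q_{1-i}$, so it suffices to take $i=0$.
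Set $y_0=1$, so that $|y_2|<(W_2/W_0)^{1/2}<0.394$. With
$\kappa=(1-\omega)/(3+\sqrt3)$, the inequality $q_0\le0$ reads
$|L-\kappa L'|\le|\kappa||L'|$. Hence
$$
|y_1-(1+\kappa)|\le|\kappa|+\bigl(|\kappa|+|1-\kappa|\bigr)|y_2|<0.79.
$$
The claim follows, since $|1+\kappa|>1.329$, $\arg(1+\kappa)=-7.91\ldots^\circ$
and $\arcsin(0.79/1.329)<36.5^\circ$.

\smallskip\noindent{\it Claim 2: $3q_i(x)<2q_{i-1}(x)+2q_{i+1}(x)$.}
Again take $i=0$. In the Hermitian form $2q_{-1}+2q_1-3q_0+2\ip{x}{x}$, the
coefficients of $|y_0|^2$, $|y_1|^2$, $|y_2|^2$ are $8-\sqrt3$, $5\sqrt3-3$,
$6+3\sqrt3$. Those of $y_1\bar y_0$, $y_2\bar y_0$, $y_1\bar y_2$ are
$$
\tfrac32-4\sqrt3+i\bigl(\tfrac32\sqrt3-3\bigr),\qquad
3-\sqrt3+i\bigl(3\sqrt3-6\bigr),\qquad
\tfrac32+i\bigl(\tfrac32\sqrt3-3\bigr).
$$
The leading minors are $8-\sqrt3$, $64\sqrt3-105$ and $396-216\sqrt3$. These are
positive, so the form is positive definite, and the claim follows.

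\smallskip
Suppose that $q_i(x)\le0$ and $q_j(x)\le0$. By Claim 1 we may assume
$0\le j-i\le4$. Claim 2 then shows that $q_r(x)<0$ for $i<r<j$. For example, when
$j=i+4$ it gives $q_{i+1},q_{i+3}<\frac23q_{i+2}$, and hence
$q_{i+2}<\frac89q_{i+2}$. The shorter cases are similar. By equivariance, any two
neighbours of a vertex that are no higher than it are equal, adjacent, or joined
through strictly lower vertices.

It follows that the height has at most one strict local minimum. Indeed, suppose
there were two. Join them by a path of least maximal height, attaining that
height as few times as possible. The maximum occurs at an interior vertex, and we
have just seen that this vertex can be bypassed, which is a contradiction.

Let $\Omega$ be the set of points of ${\bf H}^2_\C$ at which every $q_i$ is
positive. We have shown that $g\Omega\cap\Omega=\emptyset$ unless $g$ lies in the
finite group $\langle A\rangle$. By Claim 1, $\Omega$ contains the region
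$|y_1|<|y_0|/2$, which has infinite volume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-no}]
By Proposition~\ref{prop-max}, a lattice commensurable to $\Lambda$ is conjugate
to a subgroup of finite index in $\Lambda$. If it were hypergeometric with real
parameters, then by Lemma~\ref{lem-levelt} it would satisfy the hypotheses of
Proposition~\ref{prop-params}. This contradicts Proposition~\ref{prop-thin}.
\end{proof}

\end{document}
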